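\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Chat}{\widehat{\mathbb{C}}}
\newcommand{\Jf}{\mathcal{J}_{f}}
\newcommand{\Mf}{\mathcal{M}_{f}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\Sg}{\mathcal{S}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Multipliers of entire or meromorphic maps modulo a lattice}
\author{Claude}
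\date{Autonomous unpublished manuscript}


\begin{abstract}
By theorems of Ji and Xie and of Buff, Gauthier, Huguin and Raissy, the only nonlinear rational or entire maps with all their multipliers in the ring of integers of an imaginary quadratic field are power maps, Chebyshev maps and Latt\`{e}s maps. We prove that the multipliers of every other nonlinear rational, entire or meromorphic map are dense modulo every lattice of $\C$, unless its Julia set lies in a circle. In that case, the repelling multipliers are real and dense modulo every lattice of $\R$. Polynomial functions of the multipliers and powers of their moduli are also dense modulo $1$. As a consequence, an additive subgroup of $\C$ contains all the multipliers of some transcendental entire map if and only if it is dense. In particular, every nonaffine entire map with rational multipliers is a power map or a Chebyshev map.
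\end{abstract}

\maketitle

\section{Introduction}

Let $f \colon \C \to \Chat$ be a meromorphic map which is \emph{nonlinear}, that is, neither constant nor a M\"{o}bius map. Then $f$ is either a rational map of degree at least $2$, which we view as a self-map of $\Chat$, or a transcendental map, possibly entire. The \emph{multiplier} of $f$ at a periodic point of exact period $p$ is the derivative of $f^{\circ p}$ at this point, and the point is \emph{repelling} if its multiplier has modulus greater than $1$. We write $\Jf \subset \Chat$ for the Julia set, which contains $\infty$ when $f$ is transcendental. For an open set $U \subset \Chat$, we write $\Mf(U)$ for the set of multipliers of $f$ at its repelling periodic points in $U$. Circles are taken in $\Chat$, so they include lines.

We call $f$ \emph{exceptional} if it is a rational map of one of three types: a \emph{power map}, conjugate to $z^{\pm d}$; a \emph{Chebyshev map}, conjugate to a Chebyshev polynomial or its negative; or a \emph{Latt\`{e}s map}, which is a quotient of a holomorphic self-map of a complex torus. Milnor~\cite{M2006} observed that the multipliers of such a map are integers of an imaginary quadratic field, and he asked about the converse. It was established by Ji and Xie for rational maps and by Buff, Gauthier, Huguin and Raissy for entire maps.

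\begin{theorem}[{\cite[Theorem~1.12]{JX2023}, \cite[Theorems~1 and~2]{BGHR}}]
\label{theorem:known}
Let $\OK$ be the ring of integers of an imaginary quadratic field. A nonlinear rational or entire map with all its multipliers in $\OK$ is exceptional.
\end{theorem}

For rational maps, arithmetic methods have since given more. Huguin~\cite{H2023} proved that a nonlinear rational map with all its multipliers in a number field is exceptional. Ji, Xie and Zhang~\cite{JXZ2023} extended this to powers of the moduli of the multipliers, and Zhang~\cite{Z2026} to extensions of bounded degree of a finitely generated field. Buff, Gorbovickis and Huguin showed that these statements fail for entire maps.

\begin{theorem}[{\cite[Theorem~4 and the discussion after it]{BGH2023}}]
\label{theorem:flexible}
Every dense subset of $\C$ contains all the multipliers of some transcendental entire map.
\end{theorem}

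Theorem~\ref{theorem:known} says that a nonexceptional map has a multiplier whose class in the torus $\C / \OK$ is nonzero. We prove that these classes are dense in the torus, except when the Julia set forces them to be real. The lattice need not be a ring, and the map may be transcendental with poles.

\begin{theorem}
\label{theorem:lattice}
Let $f$ be a nonlinear meromorphic map that is not exceptional, and let $U$ be an open set meeting $\Jf$.
\begin{enumerate}
\item If $\Jf$ is not contained in a circle, then $\Mf(U) +L$ is dense in $\C$ for every lattice $L \subset \C$.
\item If $\Jf$ is contained in a circle, then $\Mf(U) +c \Z$ is a dense subset of $\R$ for every $c > 0$.
\end{enumerate}
\end{theorem}

All transcendental entire maps fall under the first case. Indeed, their Julia sets contain nondegenerate continua but no isolated Jordan arcs (see~\cite[Theorems~19 and~20]{B1993}), so they never lie in a circle.

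Theorem~\ref{theorem:lattice} is the linear case of a more general statement. Set
\[ G_{f} = \begin{cases} \R_{> 0} & \text{if $\Jf$ is contained in a circle,}\\ \C^{*} & \text{otherwise,} \end{cases} \]
and let $\mathcal{P}$ be the $\R$-algebra of functions on $\C^{*}$ generated by $\re z$, $\im z$ and all the powers $\lvert z \rvert^{s}$ with $s \geq 0$ real.

\begin{theorem}
\label{theorem:polynomial}
Let $f$ and $U$ be as in Theorem~\ref{theorem:lattice}, and let $P_{1}, \dotsc, P_{r} \in \mathcal{P}$. The set
\[ \left\lbrace \left( P_{1}(\rho), \dotsc, P_{r}(\rho) \right) : \rho \in \Mf(U) \cap G_{f} \right\rbrace \]
is dense modulo $\Z^{r}$ if and only if no nontrivial integer linear combination of $P_{1}, \dotsc, P_{r}$ is constant on $G_{f}$.
\end{theorem}

For example, for each $s > 0$, the numbers $\lvert \rho \rvert^{s}$ with $\rho \in \Mf(U)$ are dense modulo $1$. Along the way, we also describe the set of multipliers at large scale.

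\begin{theorem}
\label{theorem:gaps}
Let $f$ and $U$ be as in Theorem~\ref{theorem:lattice}. Then $\dist\left( z, \Mf(U) \right) = o\left( \lvert z \rvert \right)$ as $z \to \infty$ in $G_{f}$.
\end{theorem}

These results show that density is the exact condition in Theorem~\ref{theorem:flexible} for several natural classes of sets.

\begin{corollary}
\label{corollary:sets}
Let $\Lambda \subset \C$ be an additive subgroup, or a set invariant under the translations of a lattice, or a set such that $\mu \Lambda \subset \Lambda$ for some $\mu$ with $0 < \lvert \mu \rvert < 1$. Then $\Lambda$ contains all the multipliers of some transcendental entire map if and only if $\Lambda$ is dense in $\C$.
\end{corollary}

In particular, we can list the number fields to which the entire case of Theorem~\ref{theorem:known} extends.

\begin{corollary}
\label{corollary:fields}
Let $K \subset \C$ be a number field, and consider the assertion that every nonaffine entire map with all its multipliers in $\Lambda$ is a power map or a Chebyshev map.
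\begin{enumerate}
\item For $\Lambda = K$, it holds if and only if $K \subset \R$.
\item For $\Lambda = \OK$, it holds if and only if $K \subset \R$ or $K$ is imaginary quadratic.
\end{enumerate}
\end{corollary}

\begin{remark}
By Theorem~\ref{theorem:lattice}, a nonlinear meromorphic map whose repelling multipliers are real is a Latt\`{e}s map or has its Julia set in a circle. This was proved by Eremenko and van Strien~\cite{EvS2011} for rational maps and by Bade\'{n}ska~\cite{Ba2012} for transcendental entire maps with finitely many singular values, as well as some with a bounded set of singular values. For hyperbolic rational maps whose Julia set is not in a circle, Theorem~\ref{theorem:gaps} follows from the counting results of Oh and Winter~\cite{OW2017}. Theorems~\ref{theorem:lattice} and~\ref{theorem:polynomial} appear to be new even for quadratic polynomials. They complement the arithmetic results of~\cite{H2023, JXZ2023, Z2026} on rational maps and do not imply them. We prove density only: we do not know whether the multipliers of a rational map, ordered by period, are equidistributed modulo a lattice.
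\end{remark}

The proofs of Theorem~\ref{theorem:known} use cycles that stay for a long time $n$ near a repelling point of multiplier $\lambda$, a device that also appears in~\cite{EvS2011}. Their multipliers $\rho_{n}$ grow like $\lambda^{n}$, and the ring structure of $\OK$ allows one to cancel this growth by forming $\lambda \rho_{n} -\rho_{n +1}$. We use cycles that make several long stays, and we vary the durations while keeping their sum fixed. Each unbounded term in the expansion of the multiplier is then invariant under some change of the durations, so the Cauchy--Schwarz inequality removes it from exponential sums. One bounded term survives, and we are able to adjust its size freely.

Section~\ref{section:branches} shows that the inverse branches of a nonexceptional map are sufficiently nonlinear for this purpose. Section~\ref{section:proof} contains the proofs of the statements above.

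\section{Exceptional maps and inverse branches}
\label{section:branches}

From now on, $f$ is a nonlinear meromorphic map and $U$ is an open set meeting $\Jf$. We use freely that $\Jf$ is nonempty, perfect and completely invariant, and that the repelling periodic points are dense in it (see~\cite{B1993}). We write $\D$ for the unit disk.

\subsection{A semigroup of inverse branches}

Call $z$ a \emph{simple preimage} of $a$ if, for some $n \geq 1$, the map $f^{\circ n}$ is defined and injective near $z$ and sends $z$ to $a$. We need two classical facts (see~\cite{Ha1964} and~\cite{B2000}). A transcendental meromorphic function on $\C$ takes all values but at most four infinitely often with multiplicity $1$. A family of meromorphic functions that never take any of five given values with multiplicity $1$ is normal.

\begin{lemma}
\label{lemma:simple}
All points of $\Chat$ but at most four have a simple preimage in every open set meeting $\Jf$.
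\end{lemma}

\begin{proof}
First fix an open set $W$ meeting $\Jf$. If all the iterates of $f$ are defined on $W$, they do not form a normal family. Otherwise, $f$ is transcendental and some $f^{\circ n}$, with $n \geq 0$, maps a punctured disk in $W$ without critical points onto a punctured neighborhood of $\infty$. In both cases, the facts above show that at most four points have no simple preimage in $W$.

Now suppose that $a_{1}, \dotsc, a_{5}$ are distinct and that $a_{j}$ has no simple preimage in an open set $W_{j}$ meeting $\Jf$. As $\Jf$ is infinite, some $x \in \Jf$ has a simple preimage in each $W_{j}$. The same is then true of all points of a small disk $W$ around $x$. One of the $a_{j}$ has a simple preimage in $W$, hence in $W_{j}$, which is a contradiction.
\end{proof}

Fix a repelling periodic point $z_{0} \in U \cap \C$ with the property in Lemma~\ref{lemma:simple}. Let $p_{0}$ be its period and $\lambda_{0}$ its multiplier. Koenigs's theorem provides a univalent map $\phi \colon \D \to U \cap \C$ with $\phi(0) = z_{0}$ and $\phi(z) = f^{\circ p_{0}}\left( \phi(z / \lambda_{0}) \right)$. After rescaling, we may assume that
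\begin{equation}
\label{equation:disjoint}
f^{\circ j}\left( \phi(\D) \right) \cap \phi(\D) = \varnothing \quad \text{for } 0 < j < p_{0} \, \text{.}
\end{equation}
Choose an integer $m_{0} \geq 1$ such that $\lambda = \lambda_{0}^{m_{0}}$ satisfies the following alternative:
\begin{equation}
\label{equation:alternative}
\text{either } \lambda > 0 \text{, or } \lambda^{n} \notin \R \text{ for all } n \neq 0 \, \text{.}
\end{equation}
In the second case, $\lambda$ and $\overline{\lambda}$ are multiplicatively independent. In both cases, they generate a torsion-free subgroup of $\C^{*}$. Set $p = m_{0} p_{0}$ and $\delta(z) = z / \lambda$.

Let $\Sg$ be the set of holomorphic maps $g \colon \D \to \D$ such that $g(\D) \Subset \D$ and $f^{\circ n} \circ \phi \circ g = \phi$ on $\D$ for some $n \geq 1$, called the \emph{length} of $g$. These maps are univalent, they form a semigroup in which lengths add, and $\delta \in \Sg$ has length $p$. By the Schwarz lemma, each of them has a unique fixed point, which is attracting. Define
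\[ X = \left\lbrace z \in \D : \phi(z) \in \Jf \right\rbrace \quad \text{and} \quad X_{0} = \left\lbrace g(0) : g \in \Sg \right\rbrace \, \text{.} \]
The set $X$ contains $0$, has no isolated point and satisfies $g(X) \subset X$ for all $g \in \Sg$.

\begin{lemma}
\label{lemma:basic}
The following hold.
\begin{enumerate}
\item The set $X_{0}$ is dense in $X$.
\item No element of $\Sg$ vanishes on $\D \setminus \lbrace 0 \rbrace$.
\item Suppose that $g = \delta^{\circ m} \circ g_{1}$, where $g_{1} \in \Sg$ has length at most $m p$ and $g_{1}(0) \neq 0$. If $w$ is the fixed point of $g$, then $1 / g^{\prime}(w) \in \Mf(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The points $y \in \D$ such that $\phi(y)$ is a simple preimage of $z_{0}$ are dense in $X$. For such a point, there are $n \geq 1$ and a germ $g$ at $0$ with $g(0) = y$ and $f^{\circ n} \circ \phi \circ g = \phi$. Then $g \circ \delta^{\circ m} \in \Sg$ for large $m$.

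(2) If $g(z) = 0$, then $\phi(z)$ lies in the cycle of $z_{0}$, so $z = 0$ by~\eqref{equation:disjoint}.

(3) Let $n \leq 2 m p$ be the length of $g$. Then $f^{\circ n}$ fixes $\phi(w)$ with derivative $1 / g^{\prime}(w)$, and we must check that $n$ is the exact period. We have $w \neq 0$ and $\lambda^{m} w \in \D$. Given $1 \leq q \leq m p$, write $q = i p_{0} +j$ with $0 \leq j < p_{0}$. The point $f^{\circ q}\left( \phi(w) \right) = f^{\circ j}\left( \phi(\lambda_{0}^{i} w) \right)$ differs from $\phi(w)$, by~\eqref{equation:disjoint} if $j > 0$ and by the injectivity of $\phi$ if $j = 0$. So the period is a divisor of $n$ greater than $n / 2$.
\end{proof}

\subsection{Exceptional maps}

We extend $\phi$ by setting $\phi(z) = f^{\circ n p}\left( \phi(z / \lambda^{n}) \right)$ for $z \in \lambda^{n} \D$, whenever the right-hand side is defined. This does not depend on $n$. We obtain a meromorphic function on $\Chat \setminus E$, where $E$ is a countable compact set containing $\infty$ and disjoint from $\D$, and $\phi(\lambda z) = f^{\circ p}\left( \phi(z) \right)$ whenever either side is defined. If $z \in \lambda^{n} \D$ and $\phi(z) \in \Jf$, then $z / \lambda^{n} \in X$. When $f$ is rational or entire, $E = \lbrace \infty \rbrace$.

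\begin{lemma}
\label{lemma:essential}
If $E = \lbrace \infty \rbrace$, then $\phi$ has an essential singularity at $\infty$. Otherwise, $\phi$ has an isolated essential singularity in $\C$.
\end{lemma}

\begin{proof}
Take $x \in X_{0} \setminus \lbrace 0 \rbrace$. For all large $n$, the point $\phi(\lambda^{n} x)$ lies in the cycle of $z_{0}$. So $\phi$ is not rational, which settles the first case. In the second case, $f$ is transcendental and the countable closed set $E \cap \C$ has an isolated point $x$. Near $x$, we can write $\phi = f^{\circ j} \circ f \circ \psi$, where $j \geq 0$ and $\psi$ is meromorphic with a pole at $x$. By Picard's theorem, $f \circ \psi$ omits at most two values in each punctured neighborhood of $x$. Hence $\phi$ has no limit at $x$.
\end{proof}

Ritt~\cite{R1922} proved that a nonlinear rational map $F$ is exceptional if $\phi(\lambda z) = F\left( \phi(z) \right)$ for some $\lambda$ with $\lvert \lambda \rvert > 1$ and some nonconstant periodic meromorphic function $\phi$ on $\C$. Moreover, a rational map with an exceptional iterate is exceptional. We refer to~\cite[Lemma~7 and Remark~13]{BGHR} for these two statements. The next lemma is an analogue of~\cite[Theorem~1.1]{JX2023} and~\cite[Lemma~12]{BGHR}, with M\"{o}bius maps in place of affine ones. As in~\cite{EvS2011} and~\cite{Ba2012}, we study the symmetries of $\phi$.

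\begin{lemma}
\label{lemma:mobius}
If every element of $\Sg$ is the restriction of a M\"{o}bius map, then $f$ is exceptional.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of M\"{o}bius maps $M$ such that $\phi \circ M = \phi$ wherever both sides are defined. Since the complement of a countable compact set is connected, this identity holds as soon as it holds near one point. The group $\Gamma$ is discrete because $\phi$ is injective on $\D$. By the functional equation, $\delta^{-1} \Gamma \delta \subset \Gamma$.

Let $A$ be the set of points of $\Jf$ that are not critical values of $\phi$, which is uncountable. We claim that $\phi^{-1}(a)$ lies in a single orbit of $\Gamma$ for each $a \in A$. Given $y_{1}, y_{2} \in \phi^{-1}(a)$, there is a biholomorphic germ $M$ with $M(y_{1}) = y_{2}$ and $\phi \circ M = \phi$. Take $n$ such that $y_{1}, y_{2} \in \lambda^{n} \D$. The germ $M_{n}(z) = \lambda^{-n} M(\lambda^{n} z)$ is defined at $y_{1} / \lambda^{n} \in X$ and satisfies $f^{\circ n p} \circ \phi \circ M_{n} = f^{\circ n p} \circ \phi$. By Lemma~\ref{lemma:basic}(1), after composing on the right with an iterate of $\delta$, we find $g \in \Sg$ of length at least $n p$ whose image lies in an arbitrarily small neighborhood of $y_{1} / \lambda^{n}$. Then $M_{n} \circ g \in \Sg$. So $M_{n}$ is a M\"{o}bius map and $M \in \Gamma$, as claimed.

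By Lemma~\ref{lemma:essential} and Picard's theorem, $\phi^{-1}(a)$ is infinite for some $a \in A$. Thus $\Gamma$ is infinite, and its limit set $\Sigma$ is nonempty. For each $\xi \in \Sigma$, some sequence in $\Gamma$ converges to $\xi$ at all points of $\Chat$ but at most one. If $\xi$ were not in $E$, this would make $\phi$ constant. So $\Sigma \subset E$. The limit set of a discrete group of M\"{o}bius maps is perfect if it has more than two points, so $\Sigma$ is finite. Since $\lambda \Sigma \subset \Sigma$ and $0 \notin E$, we get $\Sigma = \lbrace \infty \rbrace$.

Therefore $\Gamma$ is an infinite discrete group of Euclidean motions. Its translations form a subgroup of finite index, which we identify with a nontrivial discrete subgroup $T$ of $\C$. In particular, the fibers of $\phi$ over $A$ do not accumulate in $\C$, so $E = \lbrace \infty \rbrace$ by Lemma~\ref{lemma:essential} and Picard's theorem.

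We have $T \subset \lambda^{-1} T$, with finite index as the two groups have the same rank. So, for $a \in A$, the set $\left( f^{\circ p} \circ \phi \right)^{-1}(a) = \lambda^{-1} \phi^{-1}(a)$ lies in finitely many cosets of $T$. Since $\phi$ is $T$-periodic and omits at most two values, each $a \in A$ has only finitely many preimages under $f^{\circ p}$. By Picard's theorem, $f$ is rational. Ritt's theorem now shows that $f^{\circ p}$, and hence $f$, is exceptional.
\end{proof}

\subsection{Julia sets contained in a circle}

For functions meromorphic in the whole plane, the next lemma follows from a theorem of Bergweiler and Eremenko~\cite{BE2009}. We need a version near an isolated singularity.

\begin{lemma}
\label{lemma:realValues}
Let $\psi$ be meromorphic on $\lbrace 1 < \lvert z \rvert < \infty \rbrace$ with an essential singularity at $\infty$, and let $Y \subset \Chat$ be a nonempty perfect set with $\psi^{-1}(Y) \subset \R$. Then $Y$ is contained in a circle.
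\end{lemma}

\begin{proof}
Choose $y_{n} \to +\infty$ such that $\psi(\ii y_{n})$ and $\psi(-\ii y_{n})$ converge in $\Chat$. Composing $\psi$ with a M\"{o}bius map, we may assume that $0$, $1$ and $\infty$ lie in $Y$ and differ from the two limits. The zeros and poles of $\psi$ are then real, so $h(z) = \psi(z) / \overline{\psi(\overline{z})}$ is holomorphic and has no zero. The harmonic function $u = \log \lvert h \rvert$ satisfies $u(\overline{z}) = -u(z)$, whence
\[ u\left( r e^{\ii \theta} \right) = \sum_{k \geq 1} \left( a_{k} r^{k} +b_{k} r^{-k} \right) \sin(k \theta) \, \text{.} \]
Schottky's theorem, in the form due to Ahlfors~\cite{A1938}, states that a holomorphic function $F$ on $\D$ omitting $0$ and $1$ satisfies
\[ \log \lvert F(z) \rvert \leq \left( 7 +\log^{+} \lvert F(0) \rvert \right) \frac{1 +\lvert z \rvert}{1 -\lvert z \rvert} \, \text{.} \]
On the upper half-plane, with coordinate $w$, this gives a bound $O\left( \lvert w +\ii \rvert^{2} / \im w \right)$. The map $w = z +1 / z$ sends $\lbrace \lvert z \rvert > 1, \ \im z > 0 \rbrace$ biholomorphically onto that half-plane. Applying the bound to $\psi(z)$, to $\overline{\psi(\overline{z})}$ and to their reciprocals, we obtain $C > 0$ such that
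\[ \left\lvert u\left( r e^{\ii \theta} \right) \right\rvert \leq \frac{C r}{\sin \theta} \quad \text{for } r \geq 2 \text{ and } 0 < \theta < \pi \, \text{.} \]
As $\lvert \sin(k \theta) \rvert \leq k \sin \theta$, integration against $\sin(k \theta)$ gives $a_{k} r^{k} +b_{k} r^{-k} = O(r)$. So $a_{k} = 0$ for $k \geq 2$, and $u(z) = a_{1} \im z +o(1)$ at $\infty$. Since $u(\ii y_{n})$ is bounded, $a_{1} = 0$. Thus $h$ extends holomorphically to $\infty$.

For all but at most two $c \in Y \cap \C^{*}$, there are points $x_{n} \to \infty$ with $\psi(x_{n}) = c$. They are real, so $c / \overline{c} = h(x_{n}) \to h(\infty)$. Hence all but finitely many points of $Y$ lie on one line through $0$. As $Y$ is perfect, the lemma follows.
\end{proof}

The first implication in the following proof is the argument used for rational maps in~\cite{BE2009}.

\begin{lemma}
\label{lemma:circle}
The following are equivalent:
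\begin{enumerate}
\item some nonempty relatively open subset of $X$ lies in a smooth embedded curve;
\item $\lambda > 0$ and $X$ lies in a line through $0$;
\item $\Jf$ lies in a circle.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume~(1), and take $g \in \Sg$ with $g(0)$ in the given subset. Pulling the curve back by $g$, we see that a neighborhood of $0$ in $X$ lies in a smooth curve. For $x \in X \setminus \lbrace 0 \rbrace$, the points $x / \lambda^{n}$ lie in $X$, so the lines $\R x / \lambda^{n}$ converge to the tangent to this curve at $0$. Hence $\lambda$ is real and $\R x$ is that tangent. In view of~\eqref{equation:alternative}, this gives~(2).

Assume~(2). After a rotation, $X \subset \R$, and hence $\phi^{-1}(\Jf) \subset \R$. By Picard's theorem, the essential singularity given by Lemma~\ref{lemma:essential} lies in $\R \cup \lbrace \infty \rbrace$. So Lemma~\ref{lemma:realValues} applies to $Y = \Jf$ and $\psi = \phi \circ M$ for a suitable real M\"{o}bius map $M$, which gives~(3). Finally, (3) clearly implies~(1).
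\end{proof}

When these conditions hold, we always normalize $\phi$ so that $X \subset \R$. Every $g \in \Sg$ then has real Taylor coefficients, because $g(X) \subset X$.

\subsection{Derivatives of inverse branches}

For the rest of the paper, we assume that $f$ is not exceptional.

\begin{lemma}
\label{lemma:group}
The closure $G$ of $\left\lbrace \lambda^{q} g^{\prime}(0) : q \in \Z, \ g \in \Sg \right\rbrace$ in $\C^{*}$ is a group containing $G_{f}$.
\end{lemma}

\begin{proof}
For $g_{1}, g_{2} \in \Sg$, we have $\lambda^{n} \left( g_{1} \circ \delta^{\circ n} \circ g_{2} \right)^{\prime}(0) \to g_{1}^{\prime}(0) g_{2}^{\prime}(0)$. So $G$ is the preimage of a nonempty closed subsemigroup of the compact group $\C^{*} / \lambda^{\Z}$, and hence it is a group. By the chain rule, $g^{\prime}(X_{0}) \subset G$ for all $g \in \Sg$, and therefore $g^{\prime}(X) \subset G$.

By Lemma~\ref{lemma:mobius}, some $g \in \Sg$ is not affine. Take $x \in X$ with $g^{\prime \prime}(x) \neq 0$, so that $g^{\prime}$ is biholomorphic near $x$. As $x$ is not isolated in $X$, the group $G$ is not discrete. If $G \neq \C^{*}$, then $G$ is a closed Lie subgroup of dimension $1$, so $X$ lies in a smooth curve near $x$. By Lemma~\ref{lemma:circle}, we then have $G_{f} = \R_{> 0}$ and $G \subset \R^{*}$. Being closed and not discrete, $G$ contains $\R_{> 0}$.
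\end{proof}

Let $\mathcal{H}$ be the set of functions on $\D$ of the form
\[ h(t) = \frac{u^{\prime}(0)}{u^{\prime}\left( v(0) t \right)} \, \text{,} \quad \text{with } u, v \in \Sg \text{ and } v(0) \neq 0 \, \text{.} \]
Real powers of a zero-free holomorphic function that equals $1$ at the origin are always defined with the logarithm that vanishes there.

\begin{lemma}
\label{lemma:coefficients}
Let $a > 0$ and $b \geq 0$ be real numbers and let $\nu_{0} \geq 2$ be an integer. There exist $h \in \mathcal{H}$ and $\nu \geq \nu_{0}$ such that the coefficients of $t$ and $t^{\nu}$ in the Taylor series of $h(t)^{a} \, \overline{h(\overline{t})^{b}}$ are both nonzero.
\end{lemma}

\begin{proof}
If $\Jf$ lies in a circle, the elements of $\mathcal{H}$ have real coefficients, and we replace $(a, b)$ by $(a +b, 0)$. So we may assume that $b = 0$ or that $\Jf$ does not lie in a circle.

For $g \in \Sg$, set $\kappa_{g} = \left( g^{\prime}(0) / g^{\prime} \right)^{a}$ and $\eta_{g} = g^{\prime \prime} / g^{\prime}$, so that $\kappa_{g}^{\prime}(0) = -a \eta_{g}(0)$. For $g, v \in \Sg$, the function $\kappa_{g \circ v}$ is a nonzero constant times $(\kappa_{g} \circ v) \kappa_{v}$, and
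\[ \eta_{g \circ v}(0) = \eta_{g}\left( v(0) \right) v^{\prime}(0) +\eta_{v}(0) \, \text{.} \]
Let $\Sg^{*} = \lbrace g \in \Sg : \eta_{g}(0) \neq 0 \rbrace$. This set is nonempty: otherwise each $\eta_{g}$ would vanish on $X_{0}$, so each $g \in \Sg$ would be affine, contrary to Lemma~\ref{lemma:mobius}.

Suppose that $\kappa_{g}$ is a polynomial of degree less than $\nu_{0}$ for every $g \in \Sg^{*}$. Fix $u \in \Sg^{*}$ and write $\kappa_{u}(z) = \sum A_{m} z^{m}$, with $A_{0} A_{1} \neq 0$. Let $v \in \Sg$. For all large $n$, we have
\[ \eta_{u \circ \delta^{\circ n} \circ v}(0) = \lambda^{-n} \eta_{u}\left( \lambda^{-n} v(0) \right) v^{\prime}(0) +\eta_{v}(0) \neq 0 \, \text{,} \]
because the first term is nonzero and tends to $0$. Hence
\[ \sum_{m = 0}^{\nu_{0} -1} A_{m} \lambda^{-n m} v(z)^{m} \kappa_{v}(z) \]
is a polynomial in $z$ of degree less than $\nu_{0}$ for all large $n$. Inverting a Vandermonde matrix, we find that $\kappa_{v}$ and $v \kappa_{v}$ are such polynomials too. So every $v \in \Sg$ is a rational function of degree less than $\nu_{0}$. Applying this to the iterates of $v$ shows that $v$ has degree $1$, which contradicts Lemma~\ref{lemma:mobius}.

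Thus there are $u \in \Sg$ and $\nu \geq \nu_{0}$ such that $\kappa_{u}(z) = \sum A_{m} z^{m}$ satisfies $A_{1} A_{\nu} \neq 0$. For $\alpha \in X_{0} \setminus \lbrace 0 \rbrace$, consider $h(t) = u^{\prime}(0) / u^{\prime}(\alpha t)$. The coefficient of $t^{m}$ in $h(t)^{a} \, \overline{h(\overline{t})^{b}}$ is a homogeneous polynomial of degree $m$ in $\alpha$ and $\overline{\alpha}$, in which $\alpha^{m}$ has coefficient $A_{m}$. If $b = 0$, it equals $A_{m} \alpha^{m}$, and any $\alpha$ will do. Otherwise, the two polynomials for $m = 1$ and $m = \nu$ are nonzero outside finitely many lines through $0$. By Lemmas~\ref{lemma:basic}(1) and~\ref{lemma:circle}, these lines do not cover $X_{0}$.
\end{proof}

\begin{remark}
Theorem~\ref{theorem:known} has a local version: an expanding map with two branches and integer multipliers is conjugate to a piecewise affine one~\cite[Proposition~14]{BGHR}. Theorem~\ref{theorem:lattice} has no such version, which explains why we had to exclude M\"{o}bius branches. Consider the map whose inverse branches on $\D$ are $1 / (z +3)$ and $1 / (z +6)$. Its multiplier of period $2$ is not the product of those of period $1$, so it is not conjugate to a piecewise affine map. Yet its branches lie in $\mathrm{PGL}_{2}(\Z)$, so $\rho +1 / \rho \in \Z$ for each multiplier $\rho$, and the multipliers tend to $0$ modulo $1$.
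\end{remark}

\section{Proof of the results}
\label{section:proof}

Write $\ee(x) = \exp(2 \pi \ii x)$. Theorems~\ref{theorem:lattice} and~\ref{theorem:polynomial} will be deduced from an estimate for exponential sums.

\begin{proposition}
\label{proposition:sums}
Let $\mathcal{Q} \subset \mathcal{P}$ be a nonempty finite set of functions, none of which is constant on $G_{f}$, and let $\varepsilon > 0$. There is a finitely supported probability measure $\mu$ on $\Mf(U) \cap G_{f}$ such that
\[ \left\lvert \int \ee\left( Q(\rho) \right) \, d\mu(\rho) \right\rvert < \varepsilon \quad \text{for all } Q \in \mathcal{Q} \, \text{.} \]
\end{proposition}

For a vector $n$ of nonnegative integers, we write $\lvert n \rvert$ for the sum of its entries. For any $n \in \Z^{k}$, we write $\lambda^{-n} = \left( \lambda^{-n_{1}}, \dotsc, \lambda^{-n_{k}} \right)$.

\subsection{A family of periodic points}

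We start by constructing cycles with several long stays near $z_{0}$, separated well enough that the multiplier almost splits as a product.

\begin{lemma}
\label{lemma:family}
Let $k \geq 1$, $h_{1}, \dotsc, h_{k} \in \mathcal{H}$ and $\tau \in G_{f}$. There are zero-free holomorphic functions $H_{\ell}$ on $\D^{k}$, defined for all large integers $\ell$, that converge uniformly to $\tau h_{1}(t_{1}) \dotsm h_{k}(t_{k})$ as $\ell \to \infty$ and satisfy
\begin{equation}
\label{equation:family}
\lambda^{\ell +\lvert n \rvert} H_{\ell}\left( \lambda^{-n} \right) \in \Mf(U) \quad \text{for all } n \in \Z_{\geq 1}^{k} \text{ with } \lvert n \rvert \leq \ell / 2 \, \text{.}
\end{equation}
\end{lemma}

\begin{proof}
By a diagonal argument, it is enough to fix $\varepsilon > 0$ and to find, for every large $\ell$, a zero-free holomorphic function that satisfies~\eqref{equation:family} and is uniformly within $\varepsilon$ of the required limit.

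Let $u_{i}, v_{i} \in \Sg$ define $h_{i}$. Let $\gamma \in \Sg$, $q \in \Z$ and $m \geq 1$, to be chosen below. For large $\ell$ and $t \in \D^{k}$, set $m^{\prime} = \ell -k m -q$ and
\[ \beta_{i}(z) = \lambda^{-m} u_{i}\left( t_{i} v_{i}(z) \right) \, \text{,} \qquad g_{t} = \delta^{\circ m^{\prime}} \circ \gamma \circ \beta_{1} \circ \dotsb \circ \beta_{k} \, \text{.} \]
The map $g_{t}$ sends $\D$ into $\lambda^{-m^{\prime}} \D$, so it has a unique fixed point $w_{k}$, which depends holomorphically on $t$. Define $w_{i -1} = \beta_{i}(w_{i})$ for $1 \leq i \leq k$, and
\[ H_{\ell}(t) = \left( \lambda^{q} \gamma^{\prime}(w_{0}) \prod_{i = 1}^{k} u_{i}^{\prime}\left( t_{i} v_{i}(w_{i}) \right) v_{i}^{\prime}(w_{i}) \right)^{-1} \, \text{.} \]
This function is holomorphic and has no zero, and the chain rule gives
\[ g_{t}^{\prime}(w_{k}) = \frac{t_{1} \dotsm t_{k}}{\lambda^{\ell} H_{\ell}(t)} \, \text{.} \]

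If all the $w_{i}$ are replaced by $0$ in the formula for $H_{\ell}$, we obtain $\tau^{\prime} \prod h_{i}(t_{i})$, where $1 / \tau^{\prime} = \lambda^{q} \gamma^{\prime}(0) \prod u_{i}^{\prime}(0) v_{i}^{\prime}(0)$. The $h_{i}$ are bounded on $\D$. So, by Lemma~\ref{lemma:group}, we can choose $\gamma$ and $q$ such that this function is within $\varepsilon / 2$ of $\tau \prod h_{i}(t_{i})$. As soon as $m^{\prime} \geq m$, we have $\lvert w_{i} \rvert \leq \lvert \lambda \rvert^{-m}$ for all $i$ and $t$. We can therefore fix $m$ such that $H_{\ell}$ is within $\varepsilon$ of $\tau \prod h_{i}(t_{i})$ for all large $\ell$.

Now let $t = \lambda^{-n}$, with $n$ as in~\eqref{equation:family}. Then $\beta_{i} = \delta^{\circ m} \circ u_{i} \circ \delta^{\circ n_{i}} \circ v_{i} \in \Sg$. The map $\gamma \circ \beta_{1} \circ \dotsb \circ \beta_{k}$ does not vanish at $0$, by Lemma~\ref{lemma:basic}(2) and because $v_{k}(0) \neq 0$. Its length is $p \lvert n \rvert$ plus a constant independent of $\ell$ and $n$, so it is at most $m^{\prime} p$ for large $\ell$. Thus~\eqref{equation:family} follows from Lemma~\ref{lemma:basic}(3).
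\end{proof}

\subsection{An asymptotic expansion}
\label{subsection:expansion}

In this subsection, we fix $Q \in \mathcal{P}$ that is not constant on $G_{f}$ and an integer $\nu_{0} \geq 3$. If $G_{f} = \R_{> 0}$, we assume that $Q(z) = Q\left( \lvert z \rvert \right)$. There is a unique finite expansion
\[ Q(z) = \sum_{a, b} q_{a, b} \, z^{a} \overline{z}^{b} \, \text{,} \qquad q_{b, a} = \overline{q_{a, b}} \, \text{,} \]
over real numbers $a, b \geq 0$ with $a -b \in \Z$, where $z^{a} \overline{z}^{b}$ stands for $\lvert z \rvert^{a +b} \left( z / \lvert z \rvert \right)^{a -b}$. We call $(a, b)$ an \emph{exponent} of $Q$ if $q_{a, b} \neq 0$, and we distinguish three cases:
\begin{itemize}
\item[(A)] $\lambda > 0$;
\item[(B)] $\lambda \notin \R$ and every exponent satisfies $a b = 0$;
\item[(C)] $\lambda \notin \R$ and some exponent satisfies $a b \neq 0$.
\end{itemize}
Choose an exponent $(a_{0}, b_{0})$ with $a_{0} \geq b_{0}$ for which $d = a_{0} +b_{0}$ is maximal. The maximum is taken over all exponents in cases~(A) and~(B), and over those with $a b \neq 0$ in case~(C). Then $a_{0} > 0$. Let $h \in \mathcal{H}$ and $\nu \geq \nu_{0}$ be given by Lemma~\ref{lemma:coefficients}, applied to $(a_{0}, b_{0})$ in case~(A) and to $(a_{0}, 0)$ in the other cases. Set
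\[ I_{0} = (\nu, 1, 0, 0) \, \text{,} \quad J_{0} = \begin{cases} (0, 0, 0, 0) & \text{in cases (A) and (B),}\\ (0, 0, 1, 0) & \text{in case (C),} \end{cases} \quad D = \lvert I_{0} \rvert +\lvert J_{0} \rvert \, \text{.} \]

We shall vary four durations with a fixed sum, so let
\[ Z = \left\lbrace x \in \Z^{4} : x_{1} +x_{2} +x_{3} +x_{4} = 0 \right\rbrace \, \text{.} \]
For $I, J \in \Z_{\geq 0}^{4}$, define a homomorphism $\chi_{I, J} \colon Z \to \C^{*}$ by $\chi_{I, J}(x) = \lambda^{-I \cdot x} \, \overline{\lambda}^{\, -J \cdot x}$, and put $\chi = \chi_{I_{0}, J_{0}}$. Call a quadruple $(a, b, I, J)$ \emph{relevant} if $(a, b)$ is an exponent of $Q$, if $I = 0$ when $a = 0$, if $J = 0$ when $b = 0$, and if
\begin{equation}
\label{equation:relevant}
\lvert I \rvert +\lvert J \rvert \leq \frac{a +b}{d} \, D \, \text{.}
\end{equation}
There are finitely many relevant quadruples.

\begin{claim}
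\label{claim:kernels}
Let $(a, b, I, J)$ be relevant, with $\ker \chi_{I, J} \subset \ker \chi$. Then $a +b = d$. Moreover, $I +J = I_{0}$ in case~(A), and $\lbrace I, J \rbrace = \lbrace I_{0}, J_{0} \rbrace$ in cases~(B) and~(C).
\end{claim}

\begin{proof}
We first observe that, if $V \in \Z_{\geq 0}^{4}$ satisfies
\begin{equation}
\label{equation:primitive}
V_{1} -V_{4} = \nu \left( V_{2} -V_{4} \right) \neq 0 \, \text{,}
\end{equation}
then $\lvert V \rvert \geq \nu +1$, with equality only for $V = I_{0}$. Indeed, if $V_{2} > V_{4}$, then $V_{1} \geq \nu$ and $V_{2} \geq 1$. If $m = V_{4} -V_{2} \geq 1$, then $V_{4} \geq \nu m$ and $V_{2} \geq (\nu -1) m$, so $\lvert V \rvert \geq 2 \nu -1 > \nu +1$.

Write $\mathbf{1} = (1, 1, 1, 1)$. In case~(B), one of $I$ and $J$ is zero. So, in cases~(A) and~(B), the kernel of $\chi_{I, J}$ consists of the integer vectors orthogonal to $\mathbf{1}$ and to $V = I +J$. The hypothesis then says that $I_{0}$ lies in the span of $V$ and $\mathbf{1}$, which implies~\eqref{equation:primitive}. Hence $\lvert V \rvert \geq D$. Since $a +b \leq d$, the inequality~\eqref{equation:relevant} forces $a +b = d$ and $V = I_{0}$.

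In case~(C), the numbers $\lambda$ and $\overline{\lambda}$ are multiplicatively independent, so the kernel consists of the integer vectors orthogonal to $\mathbf{1}$, $I$ and $J$. The span of these three vectors therefore contains the span of $\mathbf{1}$, $I_{0}$ and $J_{0}$, which is the hyperplane $V_{1} -V_{4} = \nu (V_{2} -V_{4})$. So $\mathbf{1}$, $I$ and $J$ form a basis of this hyperplane. In particular, $I$ and $J$ are nonzero, which gives $a b \neq 0$ and thus $a +b \leq d$. One of $I$ and $J$ satisfies~\eqref{equation:primitive}, so $\lvert I \rvert +\lvert J \rvert \geq \nu +2 = D$. By~\eqref{equation:relevant}, we get $a +b = d$, one of the two vectors is $I_{0}$, and the other is a standard basis vector. The only such vector in the hyperplane is $J_{0}$.
\end{proof}

For each relevant quadruple with $\ker \chi_{I, J} \not\subset \ker \chi$, choose a vector in $\ker \chi_{I, J} \setminus \ker \chi$. This gives a list $\xi_{1}, \dotsc, \xi_{r} \in Z$, which is nonempty because $(a_{0}, b_{0}, 0, 0)$ is relevant. By~\eqref{equation:alternative}, none of the numbers $\zeta_{i} = \chi(\xi_{i})$ is a root of unity. Set $\omega = \lambda / \lvert \lambda \rvert$.

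\begin{claim}
\label{claim:expansion}
There is a nonzero trigonometric polynomial $C$, real-valued in case~(A) and constant if $G_{f} = \R_{> 0}$, with the following property. Let $N_{j}, M_{j} \to +\infty$ be integers such that
\begin{equation}
\label{equation:scales}
d N_{j} -D M_{j} \to 0 \, \text{,} \qquad \omega^{N_{j}} \to 1 \, \text{,} \qquad \omega^{M_{j}} \to 1 \, \text{.}
\end{equation}
Let $F_{j}$ be zero-free holomorphic functions on $\D^{4}$ that converge locally uniformly to $s e^{\ii \theta} h(t_{1}) \dotsm h(t_{4})$, where $s > 0$ and $\theta \in \R$. Then there are functions $\psi_{i, j} \colon Z \to \R$ with $\psi_{i, j}(x +\xi_{i}) = \psi_{i, j}(x)$ such that, for each $x \in Z$,
\[ Q\left( \lambda^{N_{j}} F_{j}\left( \lambda^{-M_{j}} \lambda^{-x} \right) \right) = \sum_{i = 1}^{r} \psi_{i, j}(x) +s^{d} \re\left( C(\theta) \chi(x) \right) +o(1) \quad \text{as } j \to \infty \, \text{.} \]
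\end{claim}

\begin{proof}
Let $c_{j}(a, I)$ be the coefficient of $t^{I}$ in $\left( F_{j} / F_{j}(0) \right)^{a}$. It converges to the coefficient $c(a, I)$ of $t^{I}$ in $\prod h(t_{i})^{a}$. Put $R_{j} = \lambda^{N_{j}} F_{j}(0)$ and $\sigma_{j} = \lambda^{-M_{j}}$. For fixed $x$ and large $j$, the left-hand side is the sum over all $(a, b, I, J)$ of the terms
\begin{equation}
\label{equation:term}
q_{a, b} \, R_{j}^{a} \overline{R_{j}}^{\, b} \, c_{j}(a, I) \, \overline{c_{j}(b, J)} \, \sigma_{j}^{\lvert I \rvert} \, \overline{\sigma_{j}}^{\, \lvert J \rvert} \, \chi_{I, J}(x) \, \text{.}
\end{equation}
As it is real, it is also the sum of their real parts. By~\eqref{equation:scales}, we have
\[ \lvert R_{j} \rvert^{d} \lvert \sigma_{j} \rvert^{D} \to s^{d} \, \text{,} \qquad R_{j} / \lvert R_{j} \rvert \to e^{\ii \theta} \, \text{,} \qquad \sigma_{j} / \lvert \sigma_{j} \rvert \to 1 \, \text{.} \]

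The term~\eqref{equation:term} vanishes if $a = 0$ and $I \neq 0$, or if $b = 0$ and $J \neq 0$. For a given exponent $(a, b)$, let $D^{\prime}$ be the least integer greater than $(a +b) D / d$. By Cauchy's estimates, which are uniform in $j$, the terms with $\lvert I \rvert +\lvert J \rvert \geq D^{\prime}$ add up to $O\left( \lvert R_{j} \rvert^{a +b} \lvert \sigma_{j} \rvert^{D^{\prime}} \right) = o(1)$. Only the relevant quadruples remain. The real parts of the terms with $\ker \chi_{I, J} \not\subset \ker \chi$ are the functions $\psi_{i, j}$.

The other relevant quadruples are described by Claim~\ref{claim:kernels}. They satisfy $a +b = d$ and $\lvert I \rvert +\lvert J \rvert = D$, so~\eqref{equation:term} converges to
\[ s^{d} q_{a, b} \, e^{\ii (a -b) \theta} c(a, I) \, \overline{c(b, J)} \, \chi_{I, J}(x) \, \text{.} \]
This gives the expansion, with $C(\theta) = \sum_{a +b = d} q_{a, b} B_{a, b} e^{\ii (a -b) \theta}$, where
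\[ B_{a, b} = \begin{cases} \sum_{I +J = I_{0}} c(a, I) \, \overline{c(b, J)} & \text{in case (A),}\\ 2 \, c(a, I_{0}) \, \overline{c(b, J_{0})} & \text{in cases (B) and (C).} \end{cases} \]

The frequencies $a -b$ in this sum are distinct, so $C \neq 0$ provided that $B_{a_{0}, b_{0}} \neq 0$. In case~(A), $B_{a_{0}, b_{0}}$ is the product of the coefficients of $t^{\nu}$ and $t$ in $h(t)^{a_{0}} \, \overline{h(\overline{t})^{b_{0}}}$. In the other cases, $c(a_{0}, I_{0})$ is the product of the coefficients of $t^{\nu}$ and $t$ in $h^{a_{0}}$, while $c(b_{0}, J_{0})$ equals $1$ in case~(B) and $b_{0} h^{\prime}(0)$ in case~(C). All these numbers are nonzero by the choice of $h$. Finally, $B_{b, a} = \overline{B_{a, b}}$ in case~(A), so $C$ is real, and all exponents satisfy $a = b$ if $G_{f} = \R_{> 0}$, so $C$ is constant.
\end{proof}

\subsection{Removal of the unbounded terms}

We have no control on the functions $\psi_{i, j}$ modulo $1$. The next lemma makes such control unnecessary. It is a case of the standard box norm inequality of additive combinatorics (see for instance~\cite{G2007}), a descendant of Weyl differencing. The symbol $\E$ denotes an average.

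\begin{lemma}
\label{lemma:box}
Let $r \geq 1$, let $Y \subset \Z$ be finite and nonempty, and let $c \in \C$ and $\zeta_{1}, \dotsc, \zeta_{r} \in \C^{*}$. For $1 \leq i \leq r$, let $\psi_{i} \colon Y^{r} \to \R$ be independent of the $i$th variable. Then
\[ \left\lvert \E_{y \in Y^{r}} \, \ee\left( \sum_{i = 1}^{r} \psi_{i}(y) +\re\left( c \prod_{i = 1}^{r} \zeta_{i}^{y_{i}} \right) \right) \right\rvert^{2^{r}} \leq \E_{y, y^{\prime} \in Y^{r}} \, \ee\left( \re\left( c \, \Pi(y, y^{\prime}) \right) \right) \, \text{,} \]
where $\Pi(y, y^{\prime}) = \prod_{i = 1}^{r} \bigl( \zeta_{i}^{y_{i}} -\zeta_{i}^{y_{i}^{\prime}} \bigr)$. In particular, the right-hand side is real and nonnegative.
\end{lemma}

\begin{proof}
For $r = 1$, the two sides are equal. Let $r \geq 2$ and let $S$ be the average on the left. The Cauchy--Schwarz inequality in the variables $y_{1}, \dotsc, y_{r -1}$ removes the factor $\ee(\psi_{r})$ and gives $\lvert S \rvert^{2} \leq \E_{y_{r}, y_{r}^{\prime}} \lvert S(y_{r}, y_{r}^{\prime}) \rvert$. Here $S(y_{r}, y_{r}^{\prime})$ is an average of the same type over $Y^{r -1}$, with $c$ replaced by $c \bigl( \zeta_{r}^{y_{r}} -\zeta_{r}^{y_{r}^{\prime}} \bigr)$ and $\psi_{i}$ replaced by $\psi_{i}(\cdot, y_{r}) -\psi_{i}(\cdot, y_{r}^{\prime})$. By H\"{o}lder's inequality, $\lvert S \rvert^{2^{r}} \leq \E_{y_{r}, y_{r}^{\prime}} \lvert S(y_{r}, y_{r}^{\prime}) \rvert^{2^{r -1}}$, and we conclude by induction.
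\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:sums}]
If $G_{f} = \R_{> 0}$, we replace each $Q(z)$ by $Q\left( \lvert z \rvert \right)$, which does not change its values on $G_{f}$. We apply Subsection~\ref{subsection:expansion} to each $Q \in \mathcal{Q}$ and mark the resulting objects with a subscript $Q$. The numbers $d_{Q}$ do not depend on $\nu_{0}$, and $D_{Q} > \nu_{0}$, so we can choose $\nu_{0}$ such that
\begin{equation}
\label{equation:budget}
4 \sum_{Q \in \mathcal{Q}} \frac{d_{Q}}{D_{Q}} < \frac{1}{3} \, \text{.}
\end{equation}

\emph{Step 1: choice of the parameters.} Choose $\theta \in \R$ such that $C_{Q}(\theta) \neq 0$ for all $Q$, with $\theta = 0$ if $G_{f} = \R_{> 0}$. Choose an integer $R \geq 1$ such that
\[ \frac{1}{R} \sum_{Q \in \mathcal{Q}} r_{Q} < \varepsilon_{0} \, \text{,} \quad \text{where } \varepsilon_{0} = \min_{Q \in \mathcal{Q}} \varepsilon^{2^{r_{Q}}} \, \text{,} \]
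and let $Y = \lbrace 1, \dotsc, R \rbrace$. Let $\Pi_{Q}(y, y^{\prime})$ be the product in Lemma~\ref{lemma:box} formed with the numbers $\zeta_{Q, i}$. As these are not roots of unity, $\Pi_{Q}(y, y^{\prime})$ vanishes only if $y_{i} = y_{i}^{\prime}$ for some $i$, which happens for a proportion at most $r_{Q} / R$ of the pairs.

There is $x_{Q}^{0} \in Z$ such that $c_{Q} = C_{Q}(\theta) \chi_{Q}(x_{Q}^{0})$ satisfies $\re\left( c_{Q} \Pi_{Q}(y, y^{\prime}) \right) \neq 0$ whenever $\Pi_{Q}(y, y^{\prime}) \neq 0$. Indeed, if $\lambda > 0$, all these numbers are real and we take $x_{Q}^{0} = 0$. Otherwise, we take $x_{Q}^{0} = (0, -m, 0, m)$, so that $\chi_{Q}(x_{Q}^{0}) = \lambda^{m}$. By~\eqref{equation:alternative}, each of the finitely many pairs $(y, y^{\prime})$ rules out at most one integer $m$.

For $s > 0$, define
\[ W_{Q}(s) = \E_{y, y^{\prime} \in Y^{r_{Q}}} \, \ee\left( s^{d_{Q}} \re\left( c_{Q} \Pi_{Q}(y, y^{\prime}) \right) \right) \, \text{,} \]
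which is nonnegative by Lemma~\ref{lemma:box}. For real $\beta \neq 0$ and $d > 0$, a change of variable and the Riemann--Lebesgue lemma show that $\frac{1}{T} \int_{0}^{T} \ee(\beta s^{d}) \, ds \to 0$ as $T \to \infty$. So the mean of $W_{Q}$ over $[0, T]$ has a limit, which is at most $r_{Q} / R$. We can therefore fix $s > 0$ with $\sum_{Q} W_{Q}(s) < \varepsilon_{0}$, and then
\begin{equation}
\label{equation:small}
W_{Q}(s) < \varepsilon^{2^{r_{Q}}} \quad \text{for all } Q \in \mathcal{Q} \, \text{.}
\end{equation}
Set $\tau = s e^{\ii \theta} \in G_{f}$.

\emph{Step 2: construction of the measures.} Write $\omega = \ee(\vartheta)$. By Dirichlet's approximation theorem, there are integers $N_{j} \to +\infty$ such that $N_{j} \vartheta$, $N_{j} d_{Q} / D_{Q}$ and $N_{j} \vartheta d_{Q} / D_{Q}$ tend to $0$ modulo $1$ for all $Q$. Let $M_{Q, j}$ be a nearest integer to $N_{j} d_{Q} / D_{Q}$. Then~\eqref{equation:scales} holds for each $Q$. Set $\ell_{j} = N_{j} -4 \sum_{Q} M_{Q, j}$. By~\eqref{equation:budget}, we have $\ell_{j} \to +\infty$ and $4 \sum_{Q} M_{Q, j} \leq \ell_{j} / 2$ for large $j$.

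Apply Lemma~\ref{lemma:family} to $\tau$ and to the list made of four copies of $h_{Q}$ for each $Q$. For $x = (x_{Q})_{Q} \in Z^{\mathcal{Q}}$ and $j$ large, set
\[ \rho_{j}(x) = \lambda^{N_{j}} H_{\ell_{j}}\left( \left( \lambda^{-M_{Q, j}} \lambda^{-x_{Q}} \right)_{Q \in \mathcal{Q}} \right) \, \text{.} \]
The entries of each $x_{Q}$ add up to $0$, so~\eqref{equation:family} gives $\rho_{j}(x) \in \Mf(U)$ for fixed $x$ and large $j$. If $G_{f} = \R_{> 0}$, then $\rho_{j}(x)$ is real, being the inverse of the derivative of a real element of $\Sg$ at its fixed point. It is then positive for large $j$, because $\rho_{j}(x) / \lambda^{N_{j}} \to \tau$. Now take
\[ x_{Q} = x_{Q}^{0} +\sum_{i = 1}^{r_{Q}} y_{Q, i} \, \xi_{Q, i} \, \text{,} \]
where the $y_{Q, i}$ are independent and uniformly distributed in $Y$. Then $x$ ranges over a finite set independent of $j$. So, for large $j$, the law $\mu_{j}$ of $\rho_{j}(x)$ is a finitely supported probability measure on $\Mf(U) \cap G_{f}$.

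\emph{Step 3: the estimate.} Fix $Q \in \mathcal{Q}$, and fix the values of $x_{Q^{\prime}}$ for all $Q^{\prime} \neq Q$. The corresponding variables of $H_{\ell_{j}}$ tend to $0$. So, as a function of the four remaining variables, $H_{\ell_{j}}$ converges uniformly to $\tau h_{Q}(t_{1}) \dotsm h_{Q}(t_{4})$. By Claim~\ref{claim:expansion},
\[ Q\left( \rho_{j}(x) \right) = \sum_{i = 1}^{r_{Q}} \psi_{i, j}(x_{Q}) +\re\left( s^{d_{Q}} c_{Q} \prod_{i = 1}^{r_{Q}} \zeta_{Q, i}^{y_{Q, i}} \right) +o(1) \, \text{,} \]
where $\psi_{i, j}(x_{Q})$ does not depend on $y_{Q, i}$. We apply Lemma~\ref{lemma:box} and then average over the finitely many values of the $x_{Q^{\prime}}$. With~\eqref{equation:small}, this gives
\[ \limsup_{j \to \infty} \left\lvert \int \ee\left( Q(\rho) \right) \, d\mu_{j}(\rho) \right\rvert \leq W_{Q}(s)^{2^{-r_{Q}}} < \varepsilon \, \text{.} \]
Hence $\mu = \mu_{j}$ has the required property for large $j$.
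\end{proof}

\subsection{Conclusion}

We now derive the statements of the introduction.

\begin{proof}[Proof of Theorem~\ref{theorem:polynomial}]
Write $P = (P_{1}, \dotsc, P_{r})$, and let $A$ be the closure of the image of $\Mf(U) \cap G_{f}$ under $P$ in $\R^{r} / \Z^{r}$. If $m \cdot P$ is constant on $G_{f}$ for some $m \in \Z^{r} \setminus \lbrace 0 \rbrace$, then $A$ lies in a coset of a proper closed subgroup.

Conversely, suppose that there is no such $m$ and that $A \neq \R^{r} / \Z^{r}$. Then some continuous function on the torus has mean $0$ and equals $1$ on $A$. Approximating it, we obtain a trigonometric polynomial $T(x) = \sum_{m \neq 0} T_{m} \ee(m \cdot x)$ with $\lvert T -1 \rvert \leq 1 / 2$ on $A$. For each $\varepsilon > 0$, Proposition~\ref{proposition:sums} applied to $\lbrace m \cdot P : T_{m} \neq 0 \rbrace$ gives a measure $\mu$ such that
\[ \frac{1}{2} \leq \left\lvert \int T \circ P \, d\mu \right\rvert \leq \varepsilon \sum_{m} \lvert T_{m} \rvert \, \text{.} \]
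This is impossible for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:lattice}]
For~(1), apply Theorem~\ref{theorem:polynomial} to the two real coordinates with respect to a basis of $L$. In case~(2), the multiplier at each repelling periodic point preserves the tangent line to the circle, because $\Jf$ is invariant and perfect. So $\Mf(U) \subset \R$, and we apply Theorem~\ref{theorem:polynomial} to $P_{1}(z) = \re(z) / c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:gaps}]
Let $\tau \in G_{f}$. For large $N$, apply Lemma~\ref{lemma:family} with $k = 1$, any $h_{1} \in \mathcal{H}$, $n = \lfloor N / 3 \rfloor$ and $\ell = N -n$. We obtain elements of $\Mf(U)$ of the form $\lambda^{N} \left( \tau +o(1) \right)$. Thus the functions $\tau \mapsto \dist\left( \tau, \lambda^{-N} \Mf(U) \right)$ tend to $0$ pointwise on $G_{f}$. They are $1$-Lipschitz, so the convergence is uniform on the compact set $\left\lbrace \tau \in G_{f} : 1 \leq \lvert \tau \rvert \leq \lvert \lambda \rvert \right\rbrace$. Since $\lambda \in G_{f}$, every $z \in G_{f}$ can be written as $\lambda^{N} \tau$ with $\tau$ in this set, and the theorem follows.
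\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:sets}]
If $\Lambda$ is dense, Theorem~\ref{theorem:flexible} applies. Conversely, suppose that $\Lambda$ contains the multipliers of a transcendental entire map $f$, and recall that $G_{f} = \C^{*}$. If $\Lambda$ is an additive subgroup that is not dense, some nonzero $\R$-linear form takes only integer values on it, contrary to Theorem~\ref{theorem:polynomial}. If $\Lambda$ is invariant under a lattice, it is dense by Theorem~\ref{theorem:lattice}. Finally, suppose that $\mu \Lambda \subset \Lambda$ with $0 < \lvert \mu \rvert < 1$, and let $c \in \C^{*}$. By Theorem~\ref{theorem:gaps}, there are multipliers $\rho_{n}$ with $\mu^{n} \rho_{n} \to c$, so $c$ lies in the closure of $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:fields}]
If $K \subset \R$, a nonaffine entire map with all its multipliers in $K$ is a polynomial by Corollary~\ref{corollary:sets}. It is then exceptional by Huguin's theorem~\cite{H2023}, and a polynomial is never a Latt\`{e}s map. The case where $\Lambda = \OK$ with $K$ imaginary quadratic is Theorem~\ref{theorem:known}, itself a special case of Theorem~\ref{theorem:lattice}.

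In the remaining cases, $K \not\subset \R$, and by Theorem~\ref{theorem:flexible} it is enough to check that $\Lambda$ is dense. This is clear for $\Lambda = K$. If $[K : \Q] \geq 3$, then $\OK$ is not discrete, so its closure contains a real line through $0$. This closure is a ring, so it also contains the image of that line under multiplication by a nonreal element of $\OK$. It is therefore equal to $\C$.
\end{proof}

\end{document}
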